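# The standard Rota–Baxter algebra is free: a proof without normal forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebrahimi-Fard, Gracia-Bondía and Patras proved that a sequence of noncommuting variables generates a free Rota–Baxter algebra under partial summation. We prove this by a short induction that uses no normal form, monomial order or leading term. The proof also gives a sharp bound: an identity with at most $n$ operator symbols in each term can be tested on coordinate $n+1$ alone.

## 1. The theorem

Let $K$ be a field. Algebras are associative and need not be commutative or unital. A *Rota–Baxter algebra* (of weight one) is a $K$-algebra with a linear operator $R$ such that

$$R(u)R(v)=R\big(R(u)\,v\big)+R\big(u\,R(v)\big)+R(uv). \tag{1}$$

Morphisms are algebra maps that commute with the operators. Any other nonzero weight reduces to this one by rescaling $R$.

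Let $P=K\langle x_1,x_2,\dots\rangle$ be the algebra of noncommutative polynomials. Let $P_p=K\langle x_1,\dots,x_p\rangle$, with $P_0=K$. The sequences $(u_1,u_2,\dots)$ in $P$ form an algebra $\mathcal A$ under pointwise operations. The operator

$$\rho(u_1,u_2,u_3,\dots)=(0,\ u_1,\ u_1+u_2,\ \dots)$$

satisfies (1): split the sum $\sum_{i,j<p}u_iv_j$ according to whether $i<j$, $i>j$ or $i=j$. The *standard algebra* $\mathcal R$ is the Rota–Baxter subalgebra of $\mathcal A$ generated by $X=(x_1,x_2,\dots)$.

**Theorem 1** ([EGP, Theorem 2.1]). *The algebra $\mathcal R$ is free on $X$. That is, for every Rota–Baxter algebra $A$ and every $a\in A$, there is a unique morphism $\mathcal R\to A$ sending $X$ to $a$.*

### Previous work

The commutative version is due to Rota [R]; see also Rota and Smith [RS], and the generalization by Guo and Keigher [GK].

Theorem 1 is the main result of Ebrahimi-Fard, Gracia-Bondía and Patras [EGP], who work in characteristic zero. Following Rota and Smith, they reduce every expression to a normal form and then separate the normal forms by their lexicographically leading monomials. They give the main steps of this argument. Ebrahimi-Fard, Manchon and Patras [EMP, §4] give a fuller treatment of the construction, with several generators. The Rota–Smith method is the simplest earlier route to Theorem 1 that I know.

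Free noncommutative Rota–Baxter algebras have also been constructed on bracketed words [EG] and on trees [AM]. These constructions describe the abstract free algebra, and do not by themselves show that it embeds in $\mathcal A$. Novelli and Thibon [NT] proved a related polynomial realization theorem for the free dendriform trialgebra.

### What is new

An *expression* is a formal term built from a symbol $y$ by associative multiplication and applications of $R$, for example $yR(R(y)y)R(y)$. Let $F$ be the abstract free Rota–Baxter algebra on $y$. It consists of the linear combinations of expressions, modulo the consequences of (1). We need nothing about $F$ beyond this definition and its universal property.

Write $f\mapsto(f_1,f_2,\dots)$ for the morphism $F\to\mathcal A$ sending $y$ to $X$. Thus

$$y_p=x_p,\qquad (fg)_p=f_p\,g_p,\qquad (Rf)_p=f_1+\dots+f_{p-1}.$$

Put $f_0=0$. Let $V_p\subseteq F$ be the span of the expressions in which $R$ occurs fewer than $p$ times. In particular, $V_0=0$.

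**Theorem 2.** *For every $p\ge0$, the linear map $f\mapsto f_p$ is injective on $V_p$.*

Theorem 1 follows at once. The morphism $F\to\mathcal A$ has image $\mathcal R$, and it is injective because every element of $F$ lies in some $V_p$.

The main contribution of this note is the proof below, which relies on no cited result. To my knowledge, the sharp quantitative statement in Theorem 2 and the unital model in §4 are also new.

## 2. Proof of Theorem 2

**Step 1: undoing $R$ inside one coordinate.** Let $s$ be the unital algebra endomorphism of $P$ with $s(x_1)=0$ and $s(x_i)=x_{i-1}$ for $i>1$. For all $f\in F$ and $p\ge1$,

$$f_p\in P_p,\qquad f_p\text{ has no constant term},\qquad s(f_p)=f_{p-1}.$$

Indeed, these properties hold for $f=y$, and they are preserved by linear combinations, products and partial sums. For $p\ge 0$, the polynomial $(Rf)_{p+1}=f_1+\dots+f_p$ therefore lies in $P_p$, and telescoping gives

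$$(\mathrm{id}-s)\big((Rf)_{p+1}\big)=f_p. \tag{2}$$

We now argue by induction on $p$, the case $p=0$ being trivial. Assume the theorem for $p$, and choose any basis $G$ of $V_p$. Consider the nonempty products

$$b_0\,y\,b_1\,y\cdots y\,b_k\qquad(k\ge0), \tag{3}$$

where each $b_i$ is either $R(g)$ with $g\in G$, or the symbol $1$, meaning an omitted factor. By convention, the coordinates of the symbol $1$ are all $1$.

**Step 2: every element of $V_{p+1}$ is a linear combination of the products (3).** Take an expression with at most $p$ occurrences of $R$. It is a product of factors of the form $y$ or $R(u)$. If two neighbouring factors are $R(u)R(v)$, then (1) turns the expression into a sum of three expressions. Each has one factor fewer, and still at most $p$ occurrences of $R$.

So we may assume that no two factors of the form $R(u)$ are neighbours. Each argument $u$ has fewer than $p$ occurrences of $R$. It therefore lies in $V_p$, and we expand it in the basis $G$.

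**Step 3: the $(p+1)$-th coordinates of the products (3) are linearly independent.** By the induction hypothesis, the polynomials $g_p$, for $g\in G$, are linearly independent. By (2), so are the polynomials $(Rg)_{p+1}\in P_p$. These have no constant term, so they remain independent when $1$ is added to the family.

Cutting each word at the occurrences of the letter $x_{p+1}$ gives a linear isomorphism

$$P_{p+1}\cong\bigoplus_{k\ge0}P_p^{\otimes(k+1)},\qquad w_0\,x_{p+1}\,w_1\cdots x_{p+1}\,w_k\longmapsto w_0\otimes w_1\otimes\dots\otimes w_k.$$

It sends the $(p+1)$-th coordinate of (3) to $(b_0)_{p+1}\otimes\dots\otimes(b_k)_{p+1}$. Tensor products of members of a linearly independent family are linearly independent, which proves the claim.

Finally, let $f\in V_{p+1}$ satisfy $f_{p+1}=0$. By Step 2, $f$ is a linear combination of the products (3). By Step 3, all the coefficients vanish. Hence $f=0$. ∎

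This completes the proof of Theorems 1 and 2.

## 3. Comparison with the earlier proof

Written out in full, the argument of [EGP] requires four things:

1. A recursive definition of normal forms, the "elementary monomials".
2. A proof that rewriting by (1), at all levels of nesting, reduces every expression to these normal forms.
3. A monomial order, with control of leading monomials under products and partial sums.
4. A proof that distinct normal forms have distinct leading monomials in all sufficiently late coordinates. This is the central claim, and [EGP] leaves its inductive verification to the reader.

The proof above has no counterpart of items 1 and 3, because an arbitrary basis of $V_p$ will do. Of item 2, it keeps only the merging of outermost factors, which stops because the number of factors drops. The arguments of $R$ are never rewritten. Item 4 is replaced by the telescoping identity (2) and the fact that $x_{p+1}$ is a new variable.

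The simplification comes from (2). It is noted in [EGP] that $\rho$ has a left inverse. The usual left inverse, the difference operator, involves two coordinates, whereas Step 3 needs independence in one fixed coordinate. The substitution $s$ computes the difference from that coordinate alone.

Two ingredients are borrowed. Merging neighbouring factors by (1) is classical and is used in [RS, EGP, EG]. Cutting a word at its greatest letter is used by Novelli and Thibon [NT], who apply it recursively to attach a tree to each word and then compare dimensions with the known free trialgebra. Here one cut suffices, and no description of the free object is needed.

## 4. Further consequences

Nothing in this section is needed for the proof above.

### The bound is sharp

By Theorem 2, an identity $f=0$ with at most $n$ occurrences of $R$ in each term holds in all Rota–Baxter algebras if and only if the single polynomial $f_{n+1}$ is zero.

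The first $n$ coordinates do not suffice, even taken together. They all vanish for $f=R^n(y)$, whereas $f_{n+1}=x_1$.

### Any set of generators

For generators $y^\alpha$, use variables $x_p^\alpha$ and the sequences $X^\alpha=(x_1^\alpha,x_2^\alpha,\dots)$. Let $s$ lower the subscripts as before. In (3), allow any $y^\alpha$ in each position. In Step 3, cut at all letters with subscript $p+1$, which gives one summand $P_p^{\otimes(k+1)}$ for each tuple $(\alpha_1,\dots,\alpha_k)$. The proof is otherwise unchanged, so the $X^\alpha$ generate a free Rota–Baxter algebra.

### The usual basis, and arbitrary coefficient rings

The normal form theorem ([EG]; [EGP, Corollary 2.1]) comes out of the same induction. Call an expression *elementary* if it contains no neighbouring factors $R(u)R(v)$ at any level. Let $E_p$ be the set of elementary expressions in which $R$ is nested to depth less than $p$. Let $P_p^+\subset P_p$ consist of the polynomials without constant term.

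**Corollary 3.** *Let $K$ be any commutative unital ring. The span of $E_p$ in $F$ contains $V_p$, and the $p$-th coordinates of the members of $E_p$ form a basis of $P_p^+$. Consequently, the elementary expressions form a basis of $F$, and Theorems 1 and 2 hold over $K$.*

*Proof.* We have $E_0=\varnothing$, and $E_{p+1}$ is the set of formal products (3) with $G=E_p$. The first assertion follows by induction from Step 2, which uses only that the span of $G$ contains $V_p$.

Assume the second assertion for $p$. Since $s$ is nilpotent on $P_p^+$, the map $\mathrm{id}-s$ is bijective on $P_p^+$. By (2), the polynomials $(Rg)_{p+1}$ for $g\in E_p$, together with $1$, form a basis of $P_p$. The isomorphism in Step 3 then gives a basis of $P_{p+1}$. Removing the empty product $1$ leaves the required basis of $P_{p+1}^+$.

The two assertions give Theorem 2. They also give the basis of $F$, since the sets $E_p$ increase and the $V_p$ exhaust $F$. ∎

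### Units

Theorem 1 concerns algebras that need not be unital, as in [EGP, Definition 1.1]. It becomes false in the unital category if one simply adds the constant sequence $1$ to the generators. Indeed, $\rho(1)=(0,1,2,\dots)$ commutes with $X$. On $2\times2$ matrices, however, the operator $R(b)=-\mathrm{diag}(1,0)\,b$ satisfies (1), and $R(1)$ is not central.

The remedy is to give each coordinate its own unit. Let $K$ again be a field, and put $Q_0=0$. Given $Q_p$, first adjoin a new unit $e_{p+1}$, and then freely adjoin a variable $x_{p+1}$:

$$\widetilde Q_p=Ke_{p+1}\oplus Q_p,\qquad Q_{p+1}=\widetilde Q_p*_K K[x_{p+1}]\cong\bigoplus_{k\ge0}\widetilde Q_p^{\otimes(k+1)}.$$

Here $*_K$ is the free product of unital algebras. Since $Q_p$ is a subalgebra of $Q_{p+1}$, the operator $\rho$ makes $\prod_{p\ge1}Q_p$ a Rota–Baxter algebra. Its unit is $(e_1,e_2,\dots)$.

**Proposition 4.** *The unital Rota–Baxter subalgebra of $\prod_{p\ge1}Q_p$ generated by $(x_1,x_2,\dots)$ is the free unital Rota–Baxter algebra on one generator.*

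*Proof.* Let $F$ now be the free unital Rota–Baxter algebra, with expressions built from $1$ and $y$. Define compatible algebra maps $s:Q_p\to Q_{p-1}$ by taking $s=0$ on $Q_1$ and extending successively by $e_{p+1}\mapsto e_p$ and $x_{p+1}\mapsto x_p$. These extensions exist by the universal properties of unitization and the free product.

As in Step 1, we have $s(f_p)=f_{p-1}$ and $(Rf)_{p+1}\in Q_p$, and (2) holds. Step 2 is unchanged, except that the product $1$ is now allowed in (3). In Step 3, the $(p+1)$-th coordinate of $1$ is $e_{p+1}\notin Q_p$. Hence $e_{p+1}$ and the elements $(Rg)_{p+1}$ are linearly independent in $\widetilde Q_p$. The tensor decomposition of $Q_{p+1}$ completes the induction as before. ∎

## References

[AM] M. Aguiar and W. Moreira, *Combinatorics of the free Baxter algebra*, Electron. J. Combin. 13 (2006), R17. arXiv:math/0510169.

[EG] K. Ebrahimi-Fard and L. Guo, *Rota–Baxter algebras and dendriform algebras*, J. Pure Appl. Algebra 212 (2008), 320–339. arXiv:math/0503647.

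[EGP] K. Ebrahimi-Fard, J. M. Gracia-Bondía and F. Patras, *Rota–Baxter algebras and new combinatorial identities*, Lett. Math. Phys. 81 (2007), 61–75. arXiv:math/0701031.

[EMP] K. Ebrahimi-Fard, D. Manchon and F. Patras, *A noncommutative Bohnenblust–Spitzer identity for Rota–Baxter algebras solves Bogoliubov's recursion*, J. Noncommut. Geom. 3 (2009), 181–222. arXiv:0705.1265.

[GK] L. Guo and W. Keigher, *On free Baxter algebras: completions and the internal construction*, Adv. Math. 151 (2000), 101–127. arXiv:math/0407156.

[NT] J.-C. Novelli and J.-Y. Thibon, *Construction de trigèbres dendriformes*, C. R. Math. Acad. Sci. Paris 342 (2006), 365–369. arXiv:math/0510218.

[R] G.-C. Rota, *Baxter algebras and combinatorial identities I*, Bull. Amer. Math. Soc. 75 (1969), 325–329.

[RS] G.-C. Rota and D. A. Smith, *Fluctuation theory and Baxter algebras*, Symposia Mathematica IX (1972), 179–201.
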